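\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definitions}
\newcommand{\M}{\mathcal{M}}

\title[Twisted moments from one Vandermonde determinant]{Twisted moments of characteristic polynomials from one Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baluyot and Conrey recently evaluated the moments of characteristic polynomials over $U(N)$ twisted by an irreducible character. In this paper, we prove their formula using only Weyl's integration formula and the expansion of the Vandermonde determinant. With the variables suitably ordered, the whole formula is generated by a single term of that determinant. We also give a direct version of their passage from lower twisted moments to higher moments, in which one partial fraction expansion produces every term of the answer.
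\end{abstract}

\maketitle

\section{Introduction and results}

The purpose of this paper is to give a short and elementary proof of the formula of Baluyot and Conrey~\cite{bc} for twisted moments of characteristic polynomials of random unitary matrices (Theorem~\ref{thm: twisted} below). We also prove their other two theorems and simplify their main application.

Since the work of Keating and Snaith~\cite{ks}, characteristic polynomials have served as a model for the Riemann zeta-function. The recipe of Conrey, Farmer, Keating, Rubinstein, and Snaith~\cite{cfkrs} predicts that a shifted moment of $\zeta(s)$ is a sum over ways of swapping shifts, and the corresponding formula for $U(N)$ is a theorem~\cite{cfkrs2}. Conrey and Keating~\cite{ck} later gave a heuristic that assembles this sum from lower twisted moments. Baluyot and Conrey showed that, for $U(N)$, the assembly can be made rigorous if the twists are taken to be irreducible characters. We begin by recalling their setting.

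\begin{definition}
A \textit{dominant weight of length $n$} is a list $\lambda$ of integers $\lambda_1\geq\dots\geq\lambda_n$. We put $-\lambda:=(-\lambda_n,\dots,-\lambda_1)$ and
\begin{equation}\label{eqn: schurdef}
s_\lambda(z_1,\dots,z_n):=\frac{\det\big(z_j^{\,n-k+\lambda_k}\big)_{1\leq j,k\leq n}}{\det\big(z_j^{\,n-k}\big)_{1\leq j,k\leq n}}.
\end{equation}
A partition with at most $n$ nonzero parts is padded with zeros to length $n$. For a partition with more parts, the Schur polynomial in $n$ variables is $0$. In particular, $s_0(\emptyset)=1$. Given finite multisets $A,B$ of complex numbers and a dominant weight $\lambda$ of length $N\geq 1$, the \textit{twisted moment} is
\begin{equation*}
\M_N(A,B;\lambda):=\int_{U(N)}\prod_{a\in A}\det(I-ag^*)\prod_{b\in B}\det(I-bg)\,s_\lambda(t)\,dg,
\end{equation*}
where $dg$ is the Haar probability measure and $t=(t_1,\dots,t_N)$ lists the eigenvalues of $g$.
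\end{definition}

The first theorem of \cite{bc}, named there after Bogomolny and Keating, breaks a moment into twisted moments. Here $+$ denotes the sum of multisets.

\begin{theorem}[The BK Splitting \cite{bc}]\label{thm: BK}
For all finite multisets $A_1,A_2,B_1,B_2$ of complex numbers,
\[
\M_N(A_1+A_2,B_1+B_2;0)=\sum_\lambda \M_N(A_1,B_1;\lambda)\,\M_N(A_2,B_2;-\lambda).
\]
The sum runs over the dominant weights of length $N$ and has finitely many nonzero terms.
\end{theorem}

The main theorem needs some more notation. Put
\[
Z(A,B):=\prod_{a\in A}\prod_{b\in B}(1-ab)^{-1},
\]
and let $-A$ and $1/A$ consist of the negatives and the reciprocals of the elements of $A$. A \textit{swap} of $(A,B)$ is a pair $(U,V)$ with $U\subseteq A$, $V\subseteq B$, and $|U|=|V|$. For each swap, write
\[
A_{U,V}:=(A\smallsetminus U)\cup\tfrac1V,\qquad B_{U,V}:=(B\smallsetminus V)\cup\tfrac1U,\qquad (UV)^m:=\prod_{u\in U}u^m\prod_{v\in V}v^m.
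\]
Let $\mu$ be the partition formed by the positive parts of $\lambda$, and $\nu$ the one formed by the positive parts of $-\lambda$. Their conjugates are given by
\begin{equation}\label{eqn: conjugates}
\mu_j'=\#\{i:\lambda_i\geq j\},\qquad \nu_j'=\#\{i:\lambda_i\leq -j\}\qquad (j\geq 1).
\end{equation}

\begin{theorem}[Baluyot and Conrey \cite{bc}]\label{thm: twisted}
Let $A,B$ be finite sets of nonzero complex numbers with $A$, $B$, $1/A$, $1/B$ pairwise disjoint. For every $N\geq1$ and every dominant weight $\lambda$ of length $N$,
\begin{equation}\label{eqn: twisted}
\M_N(A,B;\lambda)=\sum_{(U,V)}(UV)^N\,s_{\mu'}(-A_{U,V})\,s_{\nu'}(-B_{U,V})\,Z(A_{U,V},B_{U,V}),
\end{equation}
where the sum is over the swaps of $(A,B)$. The formula extends to arbitrary finite multisets by analytic continuation of the right-hand side.
\end{theorem}

\noindent\textit{Note}: We treat the elements of $A$ and $B$ as independent variables and prove \eqref{eqn: twisted} as an identity of rational functions. This gives both assertions, because the hypotheses keep the denominators from vanishing and the left-hand side is a polynomial. The case $\lambda=0$ is the formula of \cite{cfkrs2},
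\begin{equation}\label{eqn: recipe}
\M_N(A,B;0)=\sum_{(U,V)}(UV)^N Z(A_{U,V},B_{U,V}).
\end{equation}

The proof of Theorem~\ref{thm: twisted} in \cite{bc} extends a method of Bump and Gamburd~\cite{bg}. It first identifies the moment with one Schur polynomial, by means of the dual Cauchy identity, orthogonality, and the Littlewood--Richardson rule. It then works out the shape of that polynomial, applies a Laplace expansion, and transforms one of the resulting factors. The first stage can be shortened by known results: a twisted moment is a Toeplitz minor~\cite{bd}, and the Jacobi--Trudi identity turns this minor into a Schur polynomial, as in Alexandersson~\cite{alex} and Garc\'ia-Garc\'ia and Tierz~\cite{ggt}. That route still leaves the second stage to be done.

Our proof uses no property of Schur functions beyond the definition \eqref{eqn: schurdef}. It starts from a device of Basor and Forrester~\cite{bf}, who absorb the characteristic polynomials into a larger Vandermonde determinant. The same device, followed by a grouping of permutations into cosets, proves \eqref{eqn: recipe} in \cite[Section~2]{cfkrs2}, and it also underlies a classical proof of the dual Cauchy identity. What we add is a way to carry the twist through at no extra cost. We place the eigenvalue variables \emph{between} $1/A$ and $B$, and we describe the terms of the determinant by their inversions, as in Gessel~\cite{gessel}. The twist then says that the $i$th eigenvalue variable moves $\lambda_i$ places to the left, and the inversions so created are the boxes of $\mu$ and $\nu$. This accounts at once for the conjugate partitions and the signs in \eqref{eqn: twisted}.

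The third theorem of \cite{bc} is a truncated Cauchy identity.

\begin{theorem}[Baluyot and Conrey \cite{bc}]\label{thm: cauchy}
Let $N\geq 1$, and let $A,B,C,D$ be finite sets of independent variables with $A$ and $B$ nonempty. For $a\in A$, $b\in B$, and a swap $(Q,R)$ of $(\hat A,\hat B):=(A\smallsetminus\{a\},B\smallsetminus\{b\})$, put
\[
p:=ab(QR)^1,\qquad \gamma:=Z(\hat A_{Q,R},\hat B_{Q,R})\prod_{\hat a\in\hat A}\Big(1-\frac{\hat a}{a}\Big)^{-1}\prod_{\hat b\in\hat B}\Big(1-\frac{\hat b}{b}\Big)^{-1}.
\]
For a swap $(W,Y)$ of $(C,D)$, put $q:=(WY)^1$ and $\theta:=Z(C_{W,Y},D_{W,Y})$. Then, with $\mu,\nu$ running over partitions,
\begin{multline*}
\sum_{\mu_1+\nu_1\leq N}s_\mu(A)s_\mu(B)s_\nu(C)s_\nu(D)=Z(A,B)Z(C,D)\\
+\sum_{\substack{(W,Y)\\ W\neq\emptyset}}\ \sum_{a,b,(Q,R)}\frac{\gamma\theta\, q^N}{1-p/q}+\sum_{(W,Y)}\ \sum_{a,b,(Q,R)}\frac{\gamma\theta\, p^N}{1-q/p}.
\end{multline*}
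As above, the identity extends to all complex values by analytic continuation.
\end{theorem}

Baluyot and Conrey combine the three theorems to recover \eqref{eqn: recipe} from lower twisted moments, which is their analogue of the heuristic in \cite{ck}. Their calculation yields the swaps with $|U\cap A_1|=|V\cap B_1|$. They identify the remaining terms indirectly, by varying the splitting and using a linear independence lemma. We obtain all the swaps from any one splitting, without that lemma or Theorem~\ref{thm: cauchy}.

The paper is arranged as follows. Section~\ref{sec: vandermonde} records the expansion of the Vandermonde determinant, and Section~\ref{sec: BK} deduces Theorem~\ref{thm: BK} from Weyl's formula. Theorems~\ref{thm: twisted} and~\ref{thm: cauchy} are proved in Sections~\ref{sec: twisted} and~\ref{sec: cauchy}. In Section~\ref{sec: higher}, we pass from lower to higher moments. The simplifications of substance are in Sections~\ref{sec: twisted} and~\ref{sec: higher}; the proofs of Theorems~\ref{thm: BK} and~\ref{thm: cauchy} are shortened forms of those in \cite{bc}.

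\section{Identities for the Vandermonde determinant}\label{sec: vandermonde}

Let $z=(z_1,\dots,z_n)$ be a list of variables, and let $S(z)$ be the group that permutes them, acting on rational functions. Write
\[
z^\lambda:=\prod_i z_i^{\lambda_i},\qquad z^\delta:=\prod_i z_i^{\,n-i},\qquad \Delta(z):=\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big).
\]
Vandermonde's formula states that
\begin{equation}\label{eqn: vandermonde}
z^\delta\Delta(z)=\sum_{\sigma\in S(z)}\operatorname{sgn}(\sigma)\,\sigma(z^\delta).
\end{equation}
This polynomial is antisymmetric, so the definition \eqref{eqn: schurdef} may be written as
\begin{equation}\label{eqn: schur}
s_\lambda(z)=\sum_{\sigma\in S(z)}\sigma\bigg(\frac{z^\lambda}{\Delta(z)}\bigg).
\end{equation}

Dividing \eqref{eqn: vandermonde} by $z^\delta$ shows that $\Delta(z)$ has one term for each rearrangement of the list $z$. \emph{The exponent of a variable in this term is the number of places it has moved to the left.} Each pair whose order is reversed moves one variable a place to the left, moves the other a place to the right, and changes the sign. Hence the term equals
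\begin{equation}\label{eqn: inversions}
\prod_{\substack{i<j\\ z_j\text{ now precedes }z_i}}\Big(-\frac{z_j}{z_i}\Big).
\end{equation}

Finally, put $z^*:=(1/z_n,\dots,1/z_1)$. Then $\Delta(z^*)=\Delta(z)$, and so $s_\lambda(z^*)=s_{-\lambda}(z)$ by \eqref{eqn: schur}. For the concatenation of two lists $u^*$ and $v$, the definition of $\Delta$ gives
\begin{equation}\label{eqn: concatenate}
\frac{1}{\Delta(u^*,v)}=\frac{Z(u,v)}{\Delta(u)\Delta(v)}.
\end{equation}

\section{Proof of Theorem~\ref{thm: BK}}\label{sec: BK}

In terms of the eigenvalues $y=t^*$ of $g^*$, the product of characteristic polynomials in $\M_N(A,B;\lambda)$ is
\[
F_{A,B}(y):=\prod_{i=1}^N\ \prod_{a\in A}(1-ay_i)\prod_{b\in B}\Big(1-\frac{b}{y_i}\Big).
\]
The following standard lemma is our only use of the Haar measure.

\begin{lemma}\label{lem: coefficient}
$\M_N(A,B;\lambda)$ is the coefficient of $y^\lambda$ in $\Delta(y)F_{A,B}(y)$.
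\end{lemma}

\begin{proof}
Let $\bar y=(1/y_1,\dots,1/y_N)$. Weyl's integration formula~\cite{weyl} states that the average over $U(N)$ of a symmetric Laurent polynomial $f(y)$ is the constant term of $f(y)\Delta(y)\Delta(\bar y)/N!$. Take $f(y)=F_{A,B}(y)s_\lambda(\bar y)$, and expand $s_\lambda(\bar y)$ by \eqref{eqn: schur}. Since $F_{A,B}(y)\Delta(y)\Delta(\bar y)$ is symmetric, each of the $N!$ summands has the same constant term as $F_{A,B}(y)\Delta(y)/y^\lambda$.
\end{proof}

We now deduce Theorem~\ref{thm: BK}. The Laurent polynomial $y^\delta\Delta(y)F_{A_1,B_1}(y)$ is antisymmetric, so it is the sum of the antisymmetrizations of its terms with strictly decreasing exponents. By Lemma~\ref{lem: coefficient}, these terms are $\M_N(A_1,B_1;\lambda)y^\lambda y^\delta$ with $\lambda$ dominant. Division by $y^\delta\Delta(y)$ gives the finite expansion
\[
F_{A_1,B_1}(y)=\sum_\lambda\M_N(A_1,B_1;\lambda)\,s_\lambda(y).
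\]
As $s_\lambda(y)=s_{-\lambda}(t)$, the theorem follows on multiplying by $F_{A_2,B_2}(y)$ and integrating.

\section{Proof of Theorem~\ref{thm: twisted}}\label{sec: twisted}

List $A$ as $a=(a_1,\dots,a_L)$ and $B$ as $b=(b_1,\dots,b_K)$. Put $\alpha:=a_1\cdots a_L$ and
\[
x:=(a^*,b)=(1/a_L,\dots,1/a_1,\,b_1,\dots,b_K).
\]

\begin{lemma}\label{lem: orbit}
If every $\lambda_i$ lies in $[-K,L]$, then
\begin{equation}\label{eqn: orbit}
\M_N(A,B;\lambda)=\alpha^N\sum_{\sigma\in S(x)}\sigma\bigg(\frac{(-a)^{\mu'}(-b)^{\nu'}}{\alpha^N\,\Delta(x)}\bigg).
\end{equation}
Otherwise, $\M_N(A,B;\lambda)=0$.
\end{lemma}

\begin{proof}
Insert $y$ into the middle of $x$ to form the list $z:=(a^*,y,b)$. Then
\[
\Delta(z)=\Delta(x)\Delta(y)F_{A,B}(y).
\]
By Lemma~\ref{lem: coefficient}, therefore, $y^\lambda\Delta(x)\M_N(A,B;\lambda)$ is the sum of the terms of $\Delta(z)$ in which each $y_i$ moves $\lambda_i$ places to the left, to position $L+i-\lambda_i$. These positions increase strictly with $i$. They all lie in $[1,L+N+K]$ exactly when $\lambda_1\leq L$ and $\lambda_N\geq-K$, which proves the last assertion. When they do, the entries of $x$ may fill the vacant positions in any order.

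Consider first the rearrangement in which $x$ keeps its order. Here $y_i$ has passed $1/a_1,\dots,1/a_{\lambda_i}$ if $\lambda_i>0$, it has passed $b_1,\dots,b_{-\lambda_i}$ if $\lambda_i<0$, and no other pair is reversed. By \eqref{eqn: inversions} and \eqref{eqn: conjugates}, its term is
\begin{equation}\label{eqn: basicterm}
\prod_{i=1}^N\ \prod_{1\leq j\leq\lambda_i}(-a_jy_i)\prod_{1\leq j\leq-\lambda_i}\Big(-\frac{b_j}{y_i}\Big)=y^\lambda(-a)^{\mu'}(-b)^{\nu'}.
\end{equation}
The other rearrangements come from this one by permuting $x$, so \eqref{eqn: vandermonde} gives
\[
z^\delta y^\lambda\Delta(x)\M_N(A,B;\lambda)=\sum_{\sigma\in S(x)}\operatorname{sgn}(\sigma)\,\sigma\Big(z^\delta y^\lambda(-a)^{\mu'}(-b)^{\nu'}\Big).
\]
Now $z^\delta y^\lambda$ is $\alpha^{-N}x^\delta$ times a monomial in $y$. Cancel that monomial and divide by the antisymmetric polynomial $x^\delta\Delta(x)$ to obtain \eqref{eqn: orbit}.
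\end{proof}

For example, if $L=K=2$ and $\lambda=(2,1,-1)$, then the first rearrangement in the proof is $(y_1,1/a_2,y_2,1/a_1,b_1,y_3,b_2)$, and its term is $(-a_1y_1)(-a_2y_1)(-a_1y_2)(-b_1/y_3)$.

Theorem~\ref{thm: twisted} is Lemma~\ref{lem: orbit} with its terms grouped. If $\lambda_1>L$ or $\lambda_N<-K$, then $\mu'$ has more than $L$ parts or $\nu'$ has more than $K$ parts, and both sides of \eqref{eqn: twisted} vanish. Otherwise, sum in \eqref{eqn: orbit} first over the subgroup $H=S(a)\times S(b)$, which fixes $\alpha$ and $Z(A,B)$. By \eqref{eqn: concatenate} and \eqref{eqn: schur},
\[
\M_N(A,B;\lambda)=\sum_{\sigma\in S(x)/H}\Big(\frac{\alpha}{\sigma(\alpha)}\Big)^N\sigma\Big(s_{\mu'}(-A)\,s_{\nu'}(-B)\,Z(A,B)\Big).
\]
A coset is specified by the set $\sigma(1/A)$, which may consist of any $L$ entries of $x$. This set equals $\frac{1}{A\smallsetminus U}\cup V$ for a unique swap $(U,V)$, and then
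\begin{equation}\label{eqn: swap}
\sigma(A)=A_{U,V},\qquad \sigma(B)=B_{U,V},\qquad \alpha/\sigma(\alpha)=(UV)^1.
\end{equation}
This is \eqref{eqn: twisted}, and Theorem~\ref{thm: twisted} is proved.

\section{Proof of Theorem~\ref{thm: cauchy}}\label{sec: cauchy}

In this section and the next, we use Cauchy's identity \cite[Chapter~I, (4.3)]{macdonald}: if all the variables have modulus less than $1$, then
\begin{equation}\label{eqn: cauchy}
\sum_\mu s_\mu(u)s_\mu(v)=Z(u,v),
\end{equation}
where $\mu$ runs over all partitions.

Let $m\geq1$. By Theorem~\ref{thm: twisted}, the product $\M_m(C,\emptyset;\lambda)\M_m(\emptyset,D;-\lambda)$ vanishes unless $\lambda$ is a partition, in which case it is $s_{\lambda'}(-C)s_{\lambda'}(-D)$. The signs cancel by homogeneity. Thus Theorem~\ref{thm: BK} and \eqref{eqn: recipe} give
\begin{equation}\label{eqn: bounded}
\sum_{\nu_1\leq m}s_\nu(C)s_\nu(D)=\sum_{(W,Y)}\theta q^m.
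\end{equation}
This also holds for $m=0$, as we see by grouping the terms of $1=\sum_\sigma\sigma(1/\Delta(x))$ as in Section~\ref{sec: twisted}.

Next, write a partition with largest part $m\geq 0$ as $\mu=(m,\kappa)$, where $\kappa_1\leq m$. Grouping the terms of \eqref{eqn: schur} by the image of the first variable yields
\[
s_\mu(A)=\sum_{a\in A}a^m s_\kappa(\hat A)\prod_{\hat a\in\hat A}\Big(1-\frac{\hat a}{a}\Big)^{-1},
\]
both sides being zero if $\mu$ has more than $|A|$ parts. We do the same for $B$ and sum over $\kappa$ by \eqref{eqn: bounded} to find that
\begin{equation}\label{eqn: firstrow}
\sum_{\mu_1=m}s_\mu(A)s_\mu(B)=\sum_{a,b,(Q,R)}\gamma p^m.
\end{equation}
By \eqref{eqn: bounded} and \eqref{eqn: firstrow}, the left-hand side in Theorem~\ref{thm: cauchy} is the sum over $(W,Y)$ and $a,b,(Q,R)$ of
\[
\gamma\theta\sum_{m=0}^N p^mq^{N-m}=\frac{\gamma\theta\,q^N}{1-p/q}+\frac{\gamma\theta\,p^N}{1-q/p}.
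\]
The first fractions with $W=Y=\emptyset$ add up to $Z(C,D)\sum\gamma/(1-p)$. Summing \eqref{eqn: firstrow} over $m$ and using \eqref{eqn: cauchy} shows that $\sum\gamma/(1-p)=Z(A,B)$ for small values of the variables, and hence identically. Theorem~\ref{thm: cauchy} follows.

\section{From lower twisted moments to higher moments}\label{sec: higher}

We conclude by deriving \eqref{eqn: recipe} for $A=A_1+A_2$ and $B=B_1+B_2$ from the BK Splitting and the twisted moments of $(A_1,B_1)$ and $(A_2,B_2)$ alone. We need Cauchy's identity in a rational form. For lists $u,v$, the shorter of which has length $\ell$, put
\[
P(u,v):=\prod_{d=1}^{\ell}(1-u_1v_1\cdots u_dv_d)^{-1}.
\]

\begin{lemma}\label{lem: rationalcauchy}
As rational functions,
\[
\sum_{\sigma\in S(u)\times S(v)}\sigma\bigg(\frac{P(u,v)}{\Delta(u)\Delta(v)}\bigg)=Z(u,v).
\]
\end{lemma}

\begin{proof}
For small values of the variables, $P(u,v)=\sum u^\mu v^\mu$, summed over the partitions with at most $\ell$ parts: the $d$th geometric series counts the columns of length $d$. Now apply \eqref{eqn: schur} and \eqref{eqn: cauchy}.
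\end{proof}

We use the twisted moment formula in its ungrouped form, Lemma~\ref{lem: orbit}. In the notation of that lemma, \eqref{eqn: basicterm} shows that the dependence on $\lambda$ is multiplicative:
\begin{equation}\label{eqn: multiplicative}
\alpha^{-N}(-a)^{\mu'}(-b)^{\nu'}=\prod_{i=1}^N(-1)^{\lambda_i}x_1x_2\cdots x_{L-\lambda_i}.
\end{equation}
From now on, let $x$ and $\tilde x$ be the lists attached to $(A_1,B_1)$ and $(A_2,B_2)$, of lengths $n$ and $\tilde n$. Let $L=|A|$, and let $\alpha$ be the product of the elements of $A$. For each $i$ with $0\leq i\leq n$ and $0\leq L-i\leq\tilde n$, define
\[
r_i:=x_1\cdots x_i\;\tilde x_1\cdots\tilde x_{L-i}.
\]
Insert Lemma~\ref{lem: orbit} for the two lower moments into Theorem~\ref{thm: BK}. By \eqref{eqn: multiplicative}, a part $k$ of $\lambda$ and the matching part $-k$ of $-\lambda$ together contribute the factor $r_{|A_1|-k}$. If this index is out of range, then one of the two moments vanishes. A dominant weight of length $N$ is just a multiset of $N$ integers, so
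\begin{equation}\label{eqn: summed}
\M_N(A,B;0)=\alpha^N\sum_{\sigma\in S(x)\times S(\tilde x)}\sigma\bigg(\frac{h_N}{\Delta(x)\Delta(\tilde x)}\bigg),
\end{equation}
where $h_N$ is the coefficient of $w^N$ in $\prod_i(1-r_iw)^{-1}$. The $r_i$ are distinct monomials, and partial fractions give
\[
h_N=\sum_i r_i^N\prod_{j\neq i}\Big(1-\frac{r_j}{r_i}\Big)^{-1}.
\]
(This classical identity is the case of a simplex in Brion's formula~\cite{brion}, which suggested the present argument.)

Fix $i$, and cut the two lists as $x=(u^*,v)$ and $\tilde x=(\tilde u^*,\tilde v)$, where $u$ has length $i$ and $\tilde u$ has length $L-i$. Then $1/r_i$ is the product of the entries of $u$ and $\tilde u$, and
\[
\frac{r_{i+d}}{r_i}=\tilde u_1v_1\cdots\tilde u_dv_d,\qquad \frac{r_{i-d}}{r_i}=u_1\tilde v_1\cdots u_d\tilde v_d.
\]
In each equation, the two sides are defined for the same $d\geq1$. Hence, by \eqref{eqn: concatenate}, the $i$th term of $h_N/(\Delta(x)\Delta(\tilde x))$ is
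\[
r_i^N\,Z(u,v)\,Z(\tilde u,\tilde v)\cdot\frac{P(\tilde u,v)}{\Delta(\tilde u)\Delta(v)}\cdot\frac{P(u,\tilde v)}{\Delta(u)\Delta(\tilde v)}.
\]
By Lemma~\ref{lem: rationalcauchy}, its sum over the subgroup $S(u)\times S(v)\times S(\tilde u)\times S(\tilde v)$ is
\[
r_i^N\,Z(u,v)Z(\tilde u,\tilde v)Z(\tilde u,v)Z(u,\tilde v)=r_i^N\,Z(u\cup\tilde u,\,v\cup\tilde v).
\]
A coset of this subgroup amounts to a choice of $i$ entries of $x$ and $L-i$ entries of $\tilde x$. As $i$ and the coset vary, we therefore meet every $L$-element subset $\frac{1}{A\smallsetminus U}\cup V$ of $\frac1A\cup B$ exactly once. As in \eqref{eqn: swap}, that coset carries $u\cup\tilde u$ to $A_{U,V}$, carries $v\cup\tilde v$ to $B_{U,V}$, and carries $r_i$ to $(UV)^1/\alpha$. Its contribution to \eqref{eqn: summed} is thus $(UV)^NZ(A_{U,V},B_{U,V})$, and \eqref{eqn: recipe} follows.

The calculation also shows where each swap comes from. The swaps with $|U\cap A_1|-|V\cap B_1|=k$ make up the partial fraction with $i=|A_1|-k$. This is the one attached to the weight $\lambda=(k,\dots,k)$, that is, to the twist $(\det g)^k$.

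\end{document}
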